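\documentclass[a4paper, 11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsfonts}
\usepackage[hmargin=2cm, vmargin=2.5cm]{geometry}
\usepackage{hyperref}

\title{Representation theory of partition wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ir}{Irr}
\DeclareMathOperator{\Mor}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Col}{Col}
\newcommand{\bo}{\boldsymbol}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\D}{\Delta}
\newcommand{\G}{\mathbb{G}}
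\newcommand{\OO}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sing}{{\uparrow}}
\newcommand{\crs}{\mathrm{cr}}
\newcommand{\hl}{\mathrm{hl}}
\newcommand{\pp}{\mathrm{pp}}

\begin{document}

\begin{abstract}
We determine the irreducible representations and the fusion rules of the partition wreath product $G\wr\G_N(\CC)$ of A.\,Freslon and A.\,Skalski for every finite group $G$, every category of partitions $\CC$ and every $N\geqslant 1$. The main step is a description, through walks on a regular tree, of the quantum groups coming from the non-group-theoretical series of S.\,Raum and M.\,Weber. This description appears to be new even when $G$ is trivial. We also prove that for $N\geqslant 2$ a partition wreath product is a partition quantum group only if $G$ is abelian.
\end{abstract}

\maketitle

\section{Introduction}

The Tannaka-Krein theorem of S.L.\,Woronowicz \cite{Wo} allows one to define a compact quantum group by prescribing its intertwiners. T.\,Banica and R.\,Speicher used set partitions for this purpose in \cite{BS}, attaching a quantum group $\G_N(\CC)$ to each category of partitions $\CC$ and each integer $N$. The classification of these categories was completed by S.\,Raum and M.\,Weber in \cite{RW}, and A.\,Freslon extended the construction to coloured partitions in \cite{Fr}, obtaining the \emph{partition quantum groups}. Passing from intertwiners to irreducible representations is a separate problem. The method of \cite{FW} solves it for non-crossing partitions and $N\geqslant 4$. In the presence of crossings it produces representations which may be reducible or zero. J.\,Flake and L.\,Maa\ss{}en \cite{FM} later parametrised the indecomposable objects of the associated interpolation categories and described the associated graded of their Grothendieck rings, but the representation category at a given $N$ is only a quotient of such a category.

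In \cite{FS}, A.\,Freslon and A.\,Skalski combined a category $\CC$ with a finite group $G$ to form the \emph{partition wreath product} $G\wr\G_N(\CC)$. Their main theorem states that it is a partition quantum group when $G$ is abelian, which makes the method above available. For non-abelian $G$, they identified it when $\G_N(\CC)$ is $S_N$, $H_N$, $S_N^+$ or $H_N^+$. The last two cases give free wreath products in the sense of J.\,Bichon \cite{Bi}, whose fusion rules for $N\geqslant 4$ are due to F.\,Lemeux and P.\,Tarrago \cite{LT}.

In this paper we compute the representation theory of $G\wr\G_N(\CC)$ with no assumption on $G$, $\CC$ or $N$. The answer is expressed through representations of explicit compact groups and of the free quantum groups, and it takes one of three forms.
\begin{itemize}
\item If all the blocks occurring in $\CC$ have at most two points, we obtain free products, direct products or half-liberations indexed by the irreducible representations of $G$ (Theorem \ref{thm:orthogonal}).
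\item If $\CC$ is group-theoretical or is the last term $\CC_\infty$ of the Raum-Weber series $(\CC_k)$, we obtain a bicrossed product of two groups (Theorem \ref{thm:bicrossed}). For $\CC_\infty$, it comes from the automorphism group of the $N$-regular tree.
\item If $\CC=\CC_k$ with $2\leqslant k<\infty$, the irreducible representations are indexed by a walk on that tree together with a \emph{reduced} irreducible representation of a finite group attached to the walk (Theorem \ref{thm:irreducibles}). Tensor products are decomposed by concatenating the walks and cancelling steps at the junction (Theorem \ref{thm:fusion}).
\end{itemize}
The three remaining categories lead to free wreath products, for which our method also covers $N\leqslant 3$. We then show that the theorem of \cite{FS} has a converse: for any $\CC$ and any $N\geqslant 2$, the partition wreath product by a non-abelian group is not isomorphic to a partition quantum group, whatever the colour set and the dimension (Theorem \ref{thm:converse}).

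The first item and the group-theoretical case adapt known arguments, from \cite{FS, BV, BD} and \cite{RW2} respectively. The core of the paper is the series $(\CC_k)$. To our knowledge its representation theory had not been computed even for trivial $G$, apart from the first two terms, which are then free wreath products (see \cite{LT, TW}). Unitary analogues of this series appeared recently in \cite{FGS}. Two ideas that we use come from earlier work. L.\,Rollier and S.\,Vaes related $H_N^+$ to the quantum automorphism group of the regular tree in \cite[Prop 3.7]{RV}. Graphs of algebras were introduced into the subject by P.\,Fima and A.\,Freslon \cite{FF} and were applied to free wreath products by P.\,Fima and A.\,Troupel \cite{FT}.

The paper is organised as follows. Section \ref{sec:preliminaries} recalls the classification of categories of partitions and sets up two algebraic tools. Sections \ref{sec:orthogonal} and \ref{sec:hyperoctahedral} go through the classification, and Section \ref{sec:converse} proves the converse theorem. In Section \ref{sec:generalisation} we extend the results to partition wreath products relative to a group action, whose general structure was left open in \cite{FS}.

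\section{Preliminaries}\label{sec:preliminaries}

We refer to \cite{FS} for background on partitions and compact quantum groups, and we use the numbering of its first arXiv version. We work with the Hopf $*$-algebra $\OO(\G)$ of a compact quantum group $\G$. Its irreducible representations correspond to the simple summands of the coalgebra $\OO(\G)$. A \emph{partition of unity} is a finite family of pairwise orthogonal projections with sum $1$, and a \emph{magic unitary} is a matrix whose rows and columns are partitions of unity. The neutral element of a group is written $1$.

\subsection{Categories of partitions}

For a partition $p$ and a finite index set, $T_p$ is the linear map whose matrix coefficient $\delta_p$ is $1$ if the indices are constant on each block of $p$, and $0$ otherwise. Up to rotation, a partition can be written as a word in which equal letters form a block. We need the singleton $\sing$, the crossing $\crs=abab$, the half-liberating partition $\hl=abcabc$, the pair positioner $\pp=aabaab$, and
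\[
\pi_l=a_1\cdots a_l\,a_l\cdots a_1\,a_1\cdots a_l\,a_l\cdots a_1 .
\]
Thus $\pi_1$ is the four-block. For $1\leqslant k\leqslant\infty$, let $\CC_k$ be the category generated by all the $\pi_l$ with $l\leqslant k$. We write $\CC'$ for the set of partitions in $\CC$ with an even number of points. The following classification is \cite[Thm 4.2]{RW}, which builds on \cite{BS, BCS, We}.

\begin{thm}\label{thm:classification}
Every category of partitions is one of the following:
\begin{enumerate}
\item $\langle\mathfrak{s}\rangle$ or $\langle\mathfrak{s},\crs\rangle$ with $\mathfrak{s}\in\{\emptyset,\sing\otimes\sing,\sing\}$, or $\langle\mathfrak{s},\hl\rangle$ with $\mathfrak{s}\in\{\emptyset,\sing\otimes\sing\}$, or $\langle\sing\rangle'$;
\item a category containing $\pi_1$ and $\pp$, called \emph{group-theoretical};
\item $\CC_k$ for some $2\leqslant k\leqslant\infty$;
\item $NC$, $NC'$ or $\CC_1=NC_{ev}$.
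\end{enumerate}
The categories containing $\crs$ are $P$, $P'$, $P_{ev}$ and the three categories $\langle\mathfrak{s},\crs\rangle$.
\end{thm}

Let $u$ be an orthogonal matrix, that is, a unitary matrix with self-adjoint entries, and let $\xi$ be the sum of the basis vectors. The \emph{$p$-relations} require $T_p$ to intertwine tensor powers of $u$. For $\sing$ they say that $u$ fixes $\xi$, and for $\sing\otimes\sing$ that $u$ commutes with the projection onto $\C\xi$. For $\crs$ and $\hl$ they say that the entries satisfy $ab=ba$ and $abc=cba$ respectively. For $\pi_1$ they say that two distinct entries in a row or in a column have product zero. In the presence of $\pi_1$, the $\pp$-relations say that the squares of the entries are central.

\subsection{Partition wreath products}

Fix a finite group $G$ and an integer $N\geqslant 1$. Let $X=\{1,\dots,N\}\times G$, with the right action $(i,g)h=(i,gh)$. The quantum group $G\wr\G_N(\CC)$ has a fundamental representation $u$ on $\C^X=\C^N\otimes\ell^2(G)$. By definition, $\Mor(u^{\otimes m},u^{\otimes n})$ is spanned by the operators
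\begin{equation}\label{eq:morphisms}
T_p\otimes\bigotimes_{b\subset p}S_b,\qquad p\in\CC(m,n).
\end{equation}
Here $T_p$ acts on the factors $\C^N$, and $S_b$ is an intertwiner between the tensor products of copies of the left regular representation attached to the upper and to the lower points of the block $b$. The averaged operators of \cite[Def 3.2]{FS} are those for which each $S_b$ is the sum of a $G$-orbit of matrix units, and they have the same span.

We will use the \emph{sudoku presentation} of \cite[Lem 3.13 and Thm 3.14]{FS}, written here with right translations. It states that $\OO(G\wr\G_N(\CC))$ is the universal $*$-algebra generated by an orthogonal matrix $(u_{yx})_{y,x\in X}$ which satisfies the $p$-relations for all $p$ in a generating set of $\CC$, and is \emph{invariant} in the sense that
\[
u_{yg,xg}=u_{yx}\qquad(x,y\in X,\ g\in G).
\]
The next lemma disposes of the categories $\langle\sing\rangle'$ and $NC'$.

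\begin{lem}\label{lem:even}
If $\sing\in\CC$, then $G\wr\G_N(\CC')\simeq(G\wr\G_N(\CC))\times\Z_2$.
\end{lem}

\begin{proof}
Let $\tau$ be the sign character of $\Z_2$. The representation $u\tau$ of the direct product contains $\tau$, hence it is generating. The intertwiners between its $m$-th and $n$-th tensor powers are those of $u$ if $m+n$ is even, and are zero otherwise. By \eqref{eq:morphisms}, these are the intertwiners of $G\wr\G_N(\CC')$.
\end{proof}

\subsection{Groupoids and trees of algebras}

Let $\W$ be a finite groupoid. The space $C(\W)$ of functions on its arrows is a coalgebra for
\[
\D(\delta_\phi)=\sum_\psi\delta_{\phi\psi^{-1}}\otimes\delta_\psi,
\]
where $\psi$ runs through the arrows with the same source as $\phi$. A representation $\alpha$ of $\W$ consists of a finite-dimensional Hilbert space $\alpha_w$ for each object $w$ and a unitary $\alpha(\phi)$ for each arrow, compatibly with composition. Extending $\alpha(\phi)$ by zero to $\bigoplus_w\alpha_w$ turns $\alpha$ into a matrix with coefficients in $C(\W)$. An irreducible representation is supported on one orbit, and is determined by an irreducible representation of $\Aut(w)$ for any chosen $w$ in that orbit. By the Peter-Weyl theorem, $C(\W)$ is the direct sum of the coefficient coalgebras of the irreducible representations. All this remains true for the action groupoid of a profinite group acting with finite orbits on a discrete set, using locally constant functions with compact support.

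Now consider a tree with a unital algebra $A_z$ at each vertex. Suppose that each edge $zz'$ carries a unital algebra $A_{zz'}$ embedded unitally in both $A_z$ and $A_{z'}$, and that we are given decompositions $A_z=A_{zz'}\oplus A_z^{z'}$ of $A_{zz'}$-bimodules. The \emph{colimit} $\A$ is the free product of the $A_z$, with the two copies of each $A_{zz'}$ identified. A walk $w=(z_0,\dots,z_n)$ \emph{backtracks at $t$} if $0<t<n$ and $z_{t-1}=z_{t+1}$. We set
\[
M_w=M_0\otimes_{A_{z_0z_1}}M_1\otimes_{A_{z_1z_2}}\cdots\otimes_{A_{z_{n-1}z_n}} M_n,
\]
where $M_t=A_{z_t}^{z_{t-1}}$ if $w$ backtracks at $t$, and $M_t=A_{z_t}$ otherwise. The following is an algebraic form of the reduced word decomposition of \cite{FF}. We include the usual argument.

\begin{lem}\label{lem:normalform}
For any two vertices $a$ and $b$, multiplication is a linear bijection $\bigoplus_wM_w\to\A$, where $w$ runs through the walks from $a$ to $b$.
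\end{lem}

\begin{proof}
Fix $b$ and call $H_a$ the direct sum, which is a left $A_a$-module. Let $a'$ be a neighbour of $a$. Let $R_a\subset H_a$ be the sum over the walks which do not begin with a step to $a'$, and define $R_{a'}\subset H_{a'}$ symmetrically. With tensor products over $A_{aa'}$, put
\[
Q_a=R_a\oplus(A_a^{a'}\otimes R_{a'})\oplus(A_a^{a'}\otimes A_{a'}^{a}\otimes R_a)\oplus\cdots
\]
and define $Q_{a'}$ symmetrically. Sorting the walks by the number of times they initially cross $aa'$ gives
\[
H_a=R_a\oplus(A_a\otimes Q_{a'})=Q_a\oplus(1\otimes Q_{a'}),\qquad H_{a'}=(1\otimes Q_a)\oplus Q_{a'}.
\]
This yields an $A_{aa'}$-linear isomorphism $H_a\simeq H_{a'}$ compatible with the multiplication maps to $\A$. Since the graph is a tree, these isomorphisms identify all the $H_a$ with a single space $H$. This space is an $\A$-module, and multiplication $\mu:H\to\A$ is $\A$-linear. Let $\Omega=1\in A_b\subset H_b$. By induction on $n$, an element $x_0\otimes\cdots\otimes x_n$ of $M_w$ is equal to $x_0\cdots x_n\Omega$. Hence $x\mapsto x\Omega$ is onto, and $\mu(x\Omega)=x$ shows that $\mu$ is bijective.
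\end{proof}

\section{The orthogonal and bistochastic cases}\label{sec:orthogonal}

This section deals with the first family of Theorem \ref{thm:classification}. We have
\[
\C^X=\bigoplus_{\rho\in\Ir(G)}(\C^N\otimes H_\rho)\otimes\overline{H_\rho},
\]
with right translations acting on the last factor. Thus, for any $\CC$, the invariance of $u$ means that $u=\bigoplus_\rho u^\rho\otimes 1$, where $u^\rho$ has size $n_\rho=N\dim\rho$.

For non-trivial $\rho$, let $\mathbb{K}_\rho$ be $O_{n_\rho}^+$, $U_{n_\rho}^+$ or $O_J^+$ according as $\rho$ is of real, complex or quaternionic type. Here $J$ is the standard symplectic matrix of size $n_\rho$, and $O_J^+$ is defined by a unitary matrix $V$ such that $V=J\overline{V}J^{-1}$. For the trivial representation $\varepsilon$, let $\mathbb{K}_\varepsilon$ be $O_N^+$, $O_{N-1}^+\mathbin{\hat\ast}\Z_2$ or $O_{N-1}^+$ according as $\mathfrak{s}$ is $\emptyset$, $\sing\otimes\sing$ or $\sing$, where $\hat\ast$ is the dual free product. We write $K_\rho$ for the abelianization of $\mathbb{K}_\rho$. For $\rho\neq\varepsilon$, it is the orthogonal, unitary or compact symplectic group of complex matrices of size $n_\rho$. Let $I\subset\Ir(G)$ contain one element from each pair $\{\rho,\overline{\rho}\}$.

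For the half-liberated categories, let $\mathcal{R}\subset M_X(\C)$ be the $*$-algebra generated by the right translations, together with the projection onto $\C\xi$ if $\mathfrak{s}=\sing\otimes\sing$. Let $L$ be the unitary group of the commutant $\mathcal{R}'$. Thus $L=\prod_{\rho\in\Ir(G)}U_{n_\rho}$, except that the factor of $\varepsilon$ is $U_1\times U_{N-1}$ if $\mathfrak{s}=\sing\otimes\sing$. Entrywise conjugation in $M_X(\C)$ is an automorphism $c$ of $L$. An irreducible representation of $L$ has \emph{degree} $d$ if each scalar $z\in L$ acts on it by $z^d$.

\begin{thm}\label{thm:orthogonal}
Let $G$ be a finite group and let $N\geqslant 1$.
\begin{enumerate}
\item $G\wr\G_N(\langle\mathfrak{s}\rangle)$ is the dual free product of the $\mathbb{K}_\rho$ for $\rho\in I$.
\item $G\wr\G_N(\langle\mathfrak{s},\crs\rangle)$ is the compact group $\prod_{\rho\in I}K_\rho$.
\item For $\mathfrak{s}\neq\sing$, the irreducible representations $r(\lambda)$ of $G\wr\G_N(\langle\mathfrak{s},\hl\rangle)$ are indexed by the $\lambda\in\Ir(L)$ of degree $0$ or $1$. We have $\dim r(\lambda)=\dim\lambda$, and $r(\lambda)\otimes r(\mu)$ decomposes as $\lambda\otimes(\mu\circ c^{\deg\lambda})$ does.
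\end{enumerate}
\end{thm}

\begin{proof}
Choose antiunitary intertwiners $j_\rho:H_\rho\to H_{\overline{\rho}}$. Complex conjugation on $\ell^2(G)$ is $\bigoplus_\rho j_\rho\otimes\overline{j_\rho}$. The relation $u=\overline{u}$ therefore says that $u^{\overline{\rho}}$ is the conjugate of $u^\rho$ through the antiunitary $J_\rho$, defined as the tensor product of $j_\rho$ and the conjugation of $\C^N$. If $\rho\neq\overline{\rho}$, this eliminates $u^{\overline{\rho}}$ and leaves the condition that $u^\rho$ and its conjugate are unitary. If $\rho=\overline{\rho}$, then $J_\rho^2$ is $1$ in the real case and $-1$ in the quaternionic case. In a suitable orthonormal basis the relation then reads $u^\rho=\overline{u^\rho}$ or $u^\rho=J\overline{u^\rho}J^{-1}$. The vector $\xi$ is real and lies in the component of $\varepsilon$. So the $\mathfrak{s}$-relations only split a one-dimensional block off $u^\varepsilon$, and this block equals $1$ if $\mathfrak{s}=\sing$. No relation links distinct elements of $I$, which proves (1). Abelianizing gives (2).

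For (3) we follow \cite{BV, BD}. Let $V$ be the defining representation of $L$ on $\C^X$. Consider the Hopf algebra $\OO(L)\rtimes_c\Z_2$, in which the generator $\tau$ of $\Z_2$ is group-like. The representation $V\tau$ is orthogonal, commutes with $\mathcal{R}$, and its entries satisfy the $\hl$-relations. Hence there is a morphism sending $u$ to $V\tau$. It is injective provided that each fixed vector of $(V\tau)^{\otimes m}$ is fixed by $u^{\otimes m}$.

There are no non-zero fixed vectors for odd $m$. For $m=2n$, they are the fixed vectors of $(V\otimes\overline{V})^{\otimes n}$, which correspond to the commutant of $\{g^{\otimes n}:g\in L\}$. This set spans the symmetric tensors of $(\mathcal{R}')^{\otimes n}$. By the bicommutant theorem, its commutant is generated by $\mathcal{R}^{\otimes n}$ and the permutations. The fixed vectors are thus spanned by those obtained from $(\sum_xe_x\otimes e_x)^{\otimes n}$ by applying elements of $\mathcal{R}$ and a permutation to the odd legs. These operations are intertwiners of $u^{\otimes 2n}$, because a rotated version of $\hl$ exchanges the legs $i$ and $i+2$. This proves injectivity.

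The irreducible components of the tensor powers of $V\tau$ are the $r(\lambda)=\lambda\tau^{\deg\lambda}$ with $\deg\lambda\in\{0,1\}$, since every irreducible representation of $L$ occurs in some $V^{\otimes m}\otimes\overline{V}^{\otimes n}$. The fusion rule follows from $\tau\mu\tau=\mu\circ c$.
\end{proof}

The first statement extends \cite[Prop 4.15]{FS} and determines the fusion rules. Indeed, the irreducible representations of a dual free product are the alternating tensor products of non-trivial irreducible representations of the factors \cite{Wa}. The factors of size at least $2$ were treated by T.\,Banica in \cite{Ba1, Ba2}, and $O_1^+$ and $U_1^+$ are abelian groups.

\section{The hyperoctahedral and permutation cases}\label{sec:hyperoctahedral}

We now assume that $\pi_1\in\CC$, and we write $\OO_k=\OO(G\wr\G_N(\CC_k))$.

\subsection{The tree picture}

Let $\Gamma=\langle s_1,\dots,s_N\mid s_i^2=1\rangle$ and let $\T$ be its Cayley tree. The vertices are the elements of $\Gamma$, and the edge $\{\gamma,\gamma s_i\}$ has \emph{label} $i$. The group $\Gamma$ acts on the left and preserves the labels. Let $\B_k$ be the universal $*$-algebra generated by projections $q_{e,y}$, for $e$ an edge and $y\in X$, with the following relations.
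\begin{enumerate}
\item[(R1)] For each edge $e$, the family $(q_{e,y})_{y\in X}$ is a partition of unity.
\item[(R2)] For each vertex $a$ and each $1\leqslant j\leqslant N$, the family $(q_{e,(j,g)})_{e\ni a,\,g\in G}$ is a partition of unity.
\item[(R3)] The projections $q_{e,y}$ and $q_{f,y'}$ commute whenever $e$ and $f$ lie on a geodesic with at most $k$ edges.
\end{enumerate}
The group $\Gamma$ acts on $\B_k$ by $\gamma q_{e,y}\gamma^{-1}=q_{\gamma e,y}$.

\begin{prop}\label{prop:crossed}
For $1\leqslant k\leqslant\infty$, there is an isomorphism $\OO_k\simeq\B_k\rtimes\Gamma$ under which $u_{y,(i,g)}=q_{\{1,s_i\},\,yg^{-1}}\,s_i$.
\end{prop}

\begin{proof}
We begin with $k=1$, where (R3) adds nothing. By the $\pi_1$-relations, $u_{yx}^3=u_{yx}$ and the elements $v_{yx}=u_{yx}^2$ form an invariant magic unitary. The element $s_x=\sum_yu_{yx}$ is a self-adjoint unitary, and $u_{yx}=s_xv_{yx}=v_{yx}s_x$. By invariance, $s_{(i,g)}$ depends only on $i$, and we call it $s_i$. Conversely, take an invariant magic unitary $v$ and self-adjoint unitaries $s_i$ commuting with all the $v_{y,(i,g)}$. Then $u_{y,(i,g)}=v_{y,(i,g)}s_i$ is an invariant orthogonal matrix satisfying the $\pi_1$-relations. So these data give another presentation of $\OO_1$. Put
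\[
q_{\{\gamma,\gamma s_i\},y}=\gamma\,v_{y,(i,1)}\,\gamma^{-1}.
\]
The commutation relation says precisely that this depends only on the edge. The conditions on the columns and on the rows of $v$ become (R1) and (R2). Hence $\OO_1\simeq\B_1\rtimes\Gamma$.

Let $x_t=(i_t,g_t)$ for $1\leqslant t\leqslant m$ and let $a\in\Gamma$. Let $e_1,\dots,e_m$ be the edges of the walk starting at $a$ with labels $i_1,\dots,i_m$, and let $b$ be its endpoint. Then
\begin{equation}\label{eq:word}
u_{\bo{y}\bo{x}}:=u_{y_1x_1}\cdots u_{y_mx_m}=a^{-1}\,q_{e_1,y_1g_1^{-1}}\cdots q_{e_m,y_mg_m^{-1}}\,b.
\end{equation}
When $\pi_l$ is rotated so as to have $2l$ points in each row, $T_{\pi_l}$ is the projection onto the palindromic multi-indices. The $\pi_l$-relations therefore say that $u_{\bo{y}\bo{x}}=0$ whenever $\bo{x},\bo{y}\in X^{2l}$ and exactly one of them is a palindrome. It remains to show that in $\OO_1$ these relations, for $l\leqslant k$, are equivalent to (R3). Since (R3) is $\Gamma$-invariant, the result will follow.

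Assume the $\pi_l$-relations, and let $e_1,\dots,e_l$ be a geodesic with $l\geqslant 2$. Applying \eqref{eq:word} to the walk which runs along it and returns, we get
\[
q_{e_1,y_1}\cdots q_{e_l,y_l}\,q_{e_l,y_l'}\cdots q_{e_1,y_1'}=0\qquad\text{if }y_1\neq y_1'.
\]
Summing over all the variables except $y_1$, $y_1'$ and $y_l$ gives $q_{e_1,y_1}q_{e_l,y_l}q_{e_1,y_1'}=0$. By (R1), $q_{e_l,y_l}$ then commutes with every $q_{e_1,y}$. This is (R3).

Conversely, assume (R3), and suppose that exactly one of $\bo{x},\bo{y}\in X^{2l}$ is a palindrome, with $l\leqslant k$. Take the innermost pair of symmetric positions at which the other one fails to be symmetric. It delimits a factor $u_{yx}Zu_{y'x'}$ of $u_{\bo{y}\bo{x}}$, where exactly one of the equalities $x=x'$ and $y=y'$ holds, and $Z$ has palindromic indices and length at most $2k-2$. By \eqref{eq:word}, $Z$ is a product of projections attached to edges contained in the ball of radius $k-1$ around $1$. By (R3), it commutes with the entries of $v$. The factor is therefore equal to $s_xZv_{yx}v_{y'x'}s_{x'}=0$.
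\end{proof}

To describe the coproduct, we interpret the projections geometrically. Let $S$ be a subtree of $\T$, with edge set $E(S)$.

\begin{de}
A \emph{colouring} of $S$ is a map $c:E(S)\to X$ such that distinct edges with a common vertex have colours with distinct first coordinates. The set of colourings is denoted by $\Col(S)$. A \emph{framed embedding} $\phi:S\to\T$ is an injective graph morphism together with an element $\phi_e\in G$ for each $e\in E(S)$.
\end{de}

A framed embedding acts on $E(S)\times G$ by $\phi(e,g)=(\phi(e),\phi_eg)$, which defines compositions and inverses. The elements of $\Gamma$ are framed by $\phi_e=1$. If $e$ has label $i$, we put $\ell(e,g)=(i,g)\in X$. Each framed embedding gives a colouring $c_\phi(e)=\ell(\phi(e,1))$. Since the edges at a vertex are determined by their labels, we have the following fact.
\begin{enumerate}
\item[(F)] For any vertices $a\in S$ and $a'\in\T$, the map $\phi\mapsto c_\phi$ is a bijection from the set of framed embeddings with $\phi(a)=a'$ onto $\Col(S)$.
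\end{enumerate}
In particular, any colouring of a subtree extends to $\T$.

Assume that $S$ is finite, of diameter at most $k$. For any map $c:E(S)\to X$, the product $q_c=\prod_eq_{e,c(e)}$ has commuting factors, and by (R2) it vanishes unless $c$ is a colouring. So $(q_c)_{c\in\Col(S)}$ is a partition of unity. For vertices $a,b\in S$ we set
\[
[a,\phi,b]=a^{-1}q_{c_\phi}b\in\OO_k.
\]

\begin{lem}\label{lem:coproduct}
For any vertex $a'$ of $\T$,
\[
\D([a,\phi,b])=\sum_\psi\,[a',\phi\psi^{-1},\psi(b)]\otimes[a,\psi,b],
\]
where $\psi$ runs through the framed embeddings of $S$ such that $\psi(a)=a'$. The counit takes the value $1$ on $[a,\phi,b]$ if $c_\phi=c_{\mathrm{id}}$, and $0$ otherwise.
\end{lem}

\begin{proof}
Choose a walk in $S$ from $a$ to $b$ whose edges $e_1,\dots,e_m$ cover $S$, and choose any $g_1,\dots,g_m\in G$. Put $\bo{x}=(\ell(e_t,g_t))_t$ and $\psi\bo{x}=(\ell(\psi(e_t,g_t)))_t$. In \eqref{eq:word} the projections commute. Their product vanishes unless $e_t\mapsto y_tg_t^{-1}$ is a well-defined colouring. By (F), this means that $\bo{y}=\psi\bo{x}$ for a unique $\psi$ with $\psi(a)=a'$, and then $u_{\bo{y}\bo{x}}=[a,\psi,b]$. Consequently $[a,\phi,b]=u_{\phi\bo{x},\bo{x}}$, which gives the counit, and
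\[
\D(u_{\phi\bo{x},\bo{x}})=\sum_\psi u_{\phi\bo{x},\psi\bo{x}}\otimes u_{\psi\bo{x},\bo{x}}.
\]
The same computation for the walk $(\psi(e_t,g_t))_t$ in $\psi(S)$ gives $u_{\phi\bo{x},\psi\bo{x}}=[a',\phi\psi^{-1},\psi(b)]$.
\end{proof}

\subsection{Bicrossed products}

In two cases, the answer involves only a discrete group $\Lambda$ and a profinite group $K$ acting on the set $\Lambda$. For $\kappa\in K$ and $\gamma\in\Lambda$, we will also need an element $\kappa|_\gamma$ of $K$.
\begin{itemize}
\item Let $\CC$ be group-theoretical. Then $\Lambda$ is the quotient of $\Gamma$ by the relations $s_{i_1}\cdots s_{i_m}=1$ for all $p\in\CC(0,m)$ and all $\bo{i}$ with $\delta_p(\bo{i})=1$. The group $K=G\wr S_N$ acts on $\Lambda$ by permuting the generators through $S_N$, and $\kappa|_\gamma=\kappa$.
\item Let $\CC=\CC_\infty$. Then $\Lambda=\Gamma$, and $K\simeq G^{E(\T)}\rtimes\Aut(\T)_1$ is the group of framed automorphisms of $\T$ fixing the vertex $1$. Its orbits are the spheres centred at $1$. We set $\kappa|_\gamma=\kappa(\gamma)^{-1}\circ\kappa\circ\gamma$.
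\end{itemize}

\begin{thm}\label{thm:bicrossed}
In both cases $\OO(G\wr\G_N(\CC))\simeq\OO(K)\rtimes\Lambda$, where $(\gamma f\gamma^{-1})(\kappa)=f(\kappa|_\gamma)$ and the coproduct is that of the action groupoid of $K$ on $\Lambda$. The irreducible representations are thus indexed by the pairs formed by an orbit $K\gamma$ and an irreducible representation $\delta$ of the stabiliser $K_\gamma$, and they have dimension $|K\gamma|\dim\delta$. If $\alpha$ and $\beta$ are representations of the groupoid, the multiplicity of $(K\gamma,\delta)$ in their tensor product is
\[
\dim\Mor_{K_\gamma}\Big(\delta,\ \bigoplus_{\gamma'\gamma''=\gamma}\alpha_{\gamma'}\otimes\beta_{\gamma''}\Big),
\]
where $\kappa$ acts on the summand $\alpha_{\gamma'}\otimes\beta_{\gamma''}$ by $\alpha(\kappa)\otimes\beta(\kappa|_{\gamma'})$.
\end{thm}

\begin{proof}
Let $\CC$ be group-theoretical. We argue as in \cite{RW2}. The $\pp$-relations make the $v_{yx}$ central. The permutations of $X$ commuting with $G$ form the group $K$. So the quotient of $\OO_1$ by the $\pp$-relations is $\OO(K)\otimes\C[\Gamma]$, with $u_{yx}=\mathbf{1}_{\{\kappa x=y\}}s_x$. For $p\in\CC(0,m)$, evaluate the relation $\sum_{\bo{x}}\delta_p(\bo{x})u_{\bo{y}\bo{x}}=\delta_p(\bo{y})$ at $\kappa$. It says that $s_{x_1}\cdots s_{x_m}=1$ whenever $\bo{x}=\kappa^{-1}\bo{y}$ satisfies $\delta_p(\bo{x})=1$. Thus the algebra is $\OO(K)\otimes\C[\Lambda]$. The groupoid coproduct
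\[
\delta_\kappa\gamma\longmapsto\sum_{\kappa'\kappa''=\kappa}\delta_{\kappa'}\,\kappa''(\gamma)\otimes\delta_{\kappa''}\,\gamma
\]
is multiplicative and agrees with $\D$ on the $u_{yx}$, so it is equal to $\D$.

Let now $\CC=\CC_\infty$. The algebra $\B_\infty$ is commutative and generated by projections. It is therefore the algebra of locally constant functions on its spectrum $\Col(\T)$, which is identified with $K$ by (F). The action of $\Gamma$ is as stated, because $c_\kappa\circ\gamma=c_{\kappa|_\gamma}$. If $S$ is a ball centred at $1$ and $\phi(1)=1$, then $q_{c_\phi}$ is the indicator function of the set of $\kappa$ which extend $\phi$. Lemma \ref{lem:coproduct} with $a=a'=1$ then says that the coproduct is that of the groupoid.

In both cases, the product of $f\gamma'$ and $f'\gamma''$ is $f(\cdot)f'(\cdot|_{\gamma'})\gamma'\gamma''$. Applied to coefficients of $\alpha$ and $\beta$, this gives the tensor product.
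\end{proof}

These quantum groups are compact bicrossed products. Once this is known, the description of their representations is an instance of the general theory of \cite{FMP, FiW}.

\subsection{Irreducible representations for finite $k$}

Let $2\leqslant k<\infty$. Let $\T'$ be the barycentric subdivision of $\T$, whose \emph{points} are the vertices of $\T$ and the midpoints of its edges. For a point $z$, let $B_z$ be the subtree of $\T$ spanned by the vertices at distance at most $k/2$ from $z$, each edge of $\T$ having length $1$. This subtree has diameter at most $k$ and contains the edges through $z$. If $z$ and $z'$ are adjacent in $\T'$, one of the balls $B_z$ and $B_{z'}$ contains the other. A framed embedding $\phi$ of $B_z$ is isometric, so by counting vertices its image is $B_{\phi(z)}$.

\begin{de}
For $n\geqslant 0$, the objects of the finite groupoid $\W_n$ are the walks $w=(z_0,\dots,z_{2n})$ in $\T'$ with $z_0=1$. An arrow from $w$ to $w'$ is a family of framed isomorphisms $\phi_t:B_{z_t}\to B_{z'_t}$ such that $\phi_t(z_t)=z'_t$ and such that $\phi_t$ and $\phi_{t+1}$ agree on $B_{z_t}\cap B_{z_{t+1}}$.
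\end{de}

Note that only consecutive balls are compared. If the walk visits the same region twice, the two maps on it may differ. By (F) and induction on $t$, the arrows with source $w$ correspond bijectively to the families $c_t\in\Col(B_{z_t})$ which agree on consecutive intersections, through $c_t=c_{\phi_t}$. Since $z_{2n}$ is a vertex of $\T$, we can define a linear map $\Theta:C(\W_n)\to\OO_k$ by
\[
\Theta(\delta_\phi)=q_{c_0}q_{c_1}\cdots q_{c_{2n}}\,z_{2n}.
\]

\begin{lem}\label{lem:coalgebra}
The map $\Theta$ is a morphism of coalgebras.
\end{lem}

\begin{proof}
Put $a_0=1$ and $a_{2n+1}=z_{2n}$. For $1\leqslant t\leqslant 2n$, let $a_t$ be whichever of $z_{t-1}$ and $z_t$ is a vertex of $\T$. Then $\Theta(\delta_\phi)=\prod_{t=0}^{2n}[a_t,\phi_t,a_{t+1}]$. We apply Lemma \ref{lem:coproduct} to the factors from left to right, choosing $a_0'=1$ and $a'_{t+1}=\psi_t(a_{t+1})$. The result is a sum over families $(\psi_t)$, in which the second leg is $q_{c_{\psi_0}}\cdots q_{c_{\psi_{2n}}}z_{2n}$. This leg vanishes unless consecutive colourings agree on the intersections. As $\psi_t$ and $\psi_{t+1}$ agree at $a_{t+1}$, this condition means by (F) that $\psi$ is an arrow with source $w$. The corresponding term is then $\Theta(\delta_{\phi\psi^{-1}})\otimes\Theta(\delta_\psi)$. Finally, the counit takes the value $1$ on $\Theta(\delta_\phi)$ if $\phi$ is an identity arrow, and $0$ otherwise.
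\end{proof}

Each representation $\alpha$ of $\W_n$ therefore gives a representation $u(\alpha)=(\Theta\otimes\mathrm{id})(\alpha)$ of $G\wr\G_N(\CC_k)$.

For adjacent points $z$ and $z'$, let $D_{z,z'}$ be the group of framed automorphisms of $B_z$ which restrict to the identity on $B_z\cap B_{z'}$. If $w$ backtracks at $t$, then $D_t(w)=D_{z_t,z_{t-1}}$ is a subgroup of $\Aut(w)$, acting as the identity at all other times. An arrow $w\to w'$ preserves the backtracking times and conjugates $D_t(w)$ onto $D_t(w')$.

\begin{de}
A representation $\alpha$ of $\W_n$ is \emph{reduced} if, whenever a walk $w$ backtracks at a time $t$, the group $D_t(w)$ has no non-zero fixed vector in $\alpha_w$.
\end{de}

\begin{thm}\label{thm:irreducibles}
Let $G$ be a finite group, let $N\geqslant 1$ and let $2\leqslant k<\infty$. The map $\alpha\mapsto u(\alpha)$ is a bijection from the classes of reduced irreducible representations of the groupoids $\W_n$, $n\geqslant 0$, onto $\Ir(G\wr\G_N(\CC_k))$.

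In other words, the irreducible representations are indexed by an isomorphism class $[w]$ of walks and an irreducible representation $\delta$ of the finite group $\Aut(w)$ which is non-trivial on each $D_t(w)$. The corresponding dimension is $|[w]|\dim\delta$.
\end{thm}

\begin{proof}
Put $A_z=C(\Col(B_z))$ and $A_{zz'}=C(\Col(B_z\cap B_{z'}))$. Since colourings extend, restriction embeds $A_{zz'}$ into $A_z$. We claim that $\B_k$ is the colimit $\A$ of this system over $\T'$. The maps $\delta_c\mapsto q_c$ define a morphism $\A\to\B_k$. Conversely, for an edge $e$, the set of points $z$ with $e\subset B_z$ is non-empty and connected. The indicator function of $\{c:c(e)=y\}$ thus gives a well-defined element of $\A$. Each instance of (R1), (R2) or (R3) involves only edges of a single ball, because $k\geqslant 2$, and it holds in the corresponding $A_z$. This defines the inverse morphism.

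The group $D_{z,z'}$ acts on $\Col(B_z)$ by $c_\phi\mapsto c_{\phi\nu}$. Its orbits are the fibres of the restriction map to $\Col(B_z\cap B_{z'})$. Indeed, by (F), two colourings in the same fibre come from embeddings which agree on $B_z\cap B_{z'}$. These embeddings have the same image, so they differ by an element of $D_{z,z'}$. Averaging over $D_{z,z'}$ is therefore a bimodule projection of $A_z$ onto $A_{zz'}$. We let $A_z^{z'}$ be its kernel.

For an object $w$ of $\W_n$, the space $A_{z_0}\otimes_{A_{z_0z_1}}\cdots\otimes A_{z_{2n}}$ is the space of functions on compatible families $(c_t)$, that is, on the arrows with source $w$. Its subspace $M_w$ consists of the functions whose average under right translation by each $D_t(w)$ is zero. On $M_w$, the map $\Theta$ is the multiplication map followed by right multiplication by $z_{2n}$. Now $\OO_k=\bigoplus_{\gamma\in\Gamma}\B_k\gamma$ by Proposition \ref{prop:crossed}. Applying Lemma \ref{lem:normalform} with $a=1$ and $b=\gamma$ for each $\gamma$, we find that
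\begin{equation}\label{eq:bijection}
\Theta:\bigoplus_{n\geqslant 0}\ \bigoplus_{w\in\W_n}M_w\longrightarrow\OO_k\quad\text{is bijective.}
\end{equation}

Let $\alpha$ be an irreducible representation of $\W_n$ supported on walks which backtrack at $t$. The vectors fixed by the groups $D_t(w)$ form a subrepresentation, which is either zero or all of $\alpha$. Accordingly, averaging over these groups either kills or fixes all the coefficients of $\alpha$. By the Peter-Weyl theorem, $\bigoplus_{w\in\W_n}M_w$ is then the direct sum of the coefficient coalgebras of the reduced irreducible representations. By Lemma \ref{lem:coalgebra} and \eqref{eq:bijection}, their images form the decomposition of $\OO_k$ into simple coalgebras.
\end{proof}

\begin{rem}
Let us spell out the case $k=2$, $N\geqslant 2$. The balls are stars and single edges. The group $D_t(w)$ is trivial at a midpoint, so only walks in $\T$ itself contribute. For $n=0$ we get the irreducible representations of $G\wr S_N$. For $n\geqslant 1$, the class of a walk is determined by its backtracking times. If it backtracks $m$ times, then
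\[
\Aut(w)\simeq G^{n-m}\times(G\wr S_{N-1})^{m+2}\times(G\wr S_{N-2})^{n-m-1},\qquad|[w]|=N(N-1)^{n-m-1}.
\]
An irreducible representation is reduced if it is non-trivial on each of the $m$ factors $G\wr S_{N-1}$ coming from the backtracks.
\end{rem}

\subsection{Fusion rules for finite $k$}

We need two operations on representations of the groupoids. The first is \emph{concatenation}. Cut a walk of $\W_{m+n}$ at time $2m$, and translate the second part by $z_{2m}^{-1}$. Doing the same for arrows defines a functor $\W_{m+n}\to\W_m\times\W_n$ which is bijective on objects. For representations $\alpha$ of $\W_m$ and $\beta$ of $\W_n$, we write $\alpha\boxtimes\beta$ for the pull-back of their outer tensor product.

The second is \emph{cancellation}. If $w\in\W_n$ backtracks at $t$, let $w^-\in\W_{n-1}$ be obtained by deleting $z_t$ and $z_{t+1}$. An arrow $\psi$ with source $w^-$ lifts to an arrow
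\[
\widetilde{\psi}=(\psi_0,\dots,\psi_{t-1},\chi,\psi_{t-1},\psi_t,\dots)
\]
with source $w$. Here $\chi$ is any framed embedding of $B_{z_t}$ which agrees with $\psi_{t-1}$ on the intersection, so that the lift is unique up to $D_t(w)$. Let $\theta$ be a representation supported on walks which backtrack at $t$, and on which the groups $D_t(w)$ act trivially. We define a representation $\partial_t\theta$ of $\W_{n-1}$ by
\[
(\partial_t\theta)_{w'}=\bigoplus_{w\,:\,w^-=w'}\theta_w,
\]
with $\psi$ acting on the summand $\theta_w$ by $\theta(\widetilde{\psi})$. On automorphism groups, this amounts to a restriction followed by an induction.

\begin{lem}\label{lem:operations}
We have $u(\alpha)\otimes u(\beta)=u(\alpha\boxtimes\beta)$ and $u(\theta)=u(\partial_t\theta)$.
\end{lem}

\begin{proof}
Let $\phi'$ and $\phi''$ be arrows of $\W_m$ and $\W_n$, with colourings $c'_t$ and $c''_t$, and let $\gamma$ be the endpoint of the source of $\phi'$. In $\Theta(\delta_{\phi'})\Theta(\delta_{\phi''})$, move $\gamma$ to the right. This translates the colourings $c''_t$ by $\gamma$, and two projections attached to $B_\gamma$ become adjacent. If their colourings differ, the product is zero. If they agree, then $(\phi',\phi'')$ comes from a unique arrow $\phi$ of $\W_{m+n}$, and the product is $\Theta(\delta_\phi)$. This proves the first equality.

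Let $f$ be a coefficient of $\theta$ supported on the arrows with source $w$. As a function of the colourings, it does not depend on $c_t$. In $\Theta(f)$ we may therefore sum $q_{c_t}$ over all the $c_t$ compatible with $c_{t-1}$, and this sum is absorbed by $q_{c_{t-1}}$. The remaining product $q_{c_{t-1}}q_{c_{t+1}}$ forces $c_{t+1}=c_{t-1}$. Hence $\Theta(f)$ is the image under $\Theta$ of the function $\psi\mapsto f(\widetilde{\psi})$, which is the corresponding coefficient of $\partial_t\theta$.
\end{proof}

Let $\alpha$ and $\beta$ be reduced representations of $\W_m$ and $\W_n$, and put $\theta_0=\alpha\boxtimes\beta$. We define representations $\theta_j$ of $\W_{m+n-j}$ inductively. For $0\leqslant j<2\min(m,n)$, let $\theta_j'\subset\theta_j$ consist of the $D_{2m-j}(w)$-fixed vectors over the walks $w$ which backtrack at $2m-j$. Let $\theta_j^\circ$ be its orthogonal complement, and put
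\[
\theta_{j+1}=\partial_{2m-j}\theta_j'.
\]
For $j=2\min(m,n)$, put $\theta_j^\circ=\theta_j$.

\begin{thm}\label{thm:fusion}
The representations $\theta_j^\circ$ are reduced, and
\[
u(\alpha)\otimes u(\beta)\simeq\bigoplus_{j=0}^{2\min(m,n)}u(\theta_j^\circ).
\]
Thus, for a reduced irreducible representation $\gamma$ of $\W_l$, the multiplicity of $u(\gamma)$ in $u(\alpha)\otimes u(\beta)$ is $\dim\Mor(\gamma,\theta_{m+n-l})$ if $|m-n|\leqslant l\leqslant m+n$, and $0$ otherwise.
\end{thm}

\begin{proof}
The decomposition follows from Lemma \ref{lem:operations}. We claim that $\theta_j$ has no non-zero fixed vector for the groups $D_s(w)$ with $s\neq 2m-j$. For $j=0$, this holds because $\alpha$ and $\beta$ are reduced. Assume it for $j$, and put $t=2m-j$. If $w^-$ backtracks at $s\neq t-1$, then $D_s(w^-)$ lifts to $D_s(w)$ when $s<t-1$, and to $D_{s+2}(w)$ when $s>t-1$. It preserves each summand $(\theta_j')_w$ and has no fixed vector there, which proves the claim for $j+1$.

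The fixed vectors at time $2m-j$ have been removed in $\theta_j^\circ$. For $j=2\min(m,n)$, this time is an endpoint of the walk and there is nothing to remove. So each $\theta_j^\circ$ is reduced. Since $\theta_j'$ has no reduced component, the multiplicities follow from Theorem \ref{thm:irreducibles}.
\end{proof}

\subsection{The free wreath products}\label{subsec:free}

By Lemma \ref{lem:even}, only $NC$ and $NC_{ev}$ remain. By \cite[Thm 3.20 and Thm 3.23]{FS}, they give $F\wr S_N^+\simeq F\wr_\ast S_N^+$ with $F=G$ and $F=G\times\Z_2$ respectively. For $N\geqslant 4$, the irreducible representations $r(x)$ are indexed by the words $x$ on $\Ir(F)$, and by \cite{LT}
\[
r(x)\otimes r(y)=\bigoplus_{x=x'z,\ y=\overline{z}y'}r(x'y')\oplus r(x'\ast y').
\]
Here $r(x'\ast y')$ is the sum of the terms obtained by replacing the two adjacent letters of $x'$ and $y'$ by each irreducible component of their tensor product, with multiplicity. It is omitted if $x'$ or $y'$ is empty.

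For $N\leqslant 3$ we have $S_N^+=S_N$, and the previous method applies (see \cite{Bi, TW} for other approaches). Let $\mathcal{Y}$ be the star with centre $0$ and leaves $1,\dots,N$. Take as objects of $\W_n$ the walks $(0,i_1,0,\dots,i_n,0)$. An arrow to the walk with leaves $i'_1,\dots,i'_n$ is a tuple
\[
\phi=(\sigma_0,g_1,\sigma_1,\dots,g_n,\sigma_n),\qquad\sigma_t\in S_N,\quad g_t\in F,\quad\sigma_{t-1}(i_t)=\sigma_t(i_t)=i'_t,
\]
and composition is componentwise. The group $D$ of a backtrack is $F$ at a leaf. At the centre, when $i_t=i_{t+1}$, it is the stabiliser of $i_t$ in $S_N$.

\begin{prop}\label{prop:small}
With these groupoids, Theorems \ref{thm:irreducibles} and \ref{thm:fusion} hold for $F\wr_\ast S_N^+$ when $N\leqslant 3$.
\end{prop}

\begin{proof}
The algebra is generated by a universal invariant magic unitary $u$ indexed by $\{1,\dots,N\}\times F$. Equivalently, it is generated by partitions of unity $(u_{y,(i,1)})_y$, one for each $i$, such that the elements $\sum_gu_{(j,g),(i,1)}$ form an $N\times N$ magic unitary. The entries of the latter commute because $N\leqslant 3$. The algebra is therefore the colimit over $\mathcal{Y}$ of $A_0=C(S_N)$ and $A_i=C(\{1,\dots,N\}\times F)$, amalgamated over $A_{0i}=C(\{1,\dots,N\})$. Averaging over the groups $D$ projects onto the edge algebras. Put
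\[
\Theta(\delta_\phi)=\delta_{\sigma_0}\,u_{(i_1',g_1),(i_1,1)}\,\delta_{\sigma_1}\cdots u_{(i_n',g_n),(i_n,1)}\,\delta_{\sigma_n}.
\]
We have $\D(\delta_\sigma)=\sum_\tau\delta_{\sigma\tau^{-1}}\otimes\delta_\tau$ and $\D(u_{(i',g),(i,1)})=\sum_{j,h}u_{(i',gh^{-1}),(j,1)}\otimes u_{(j,h),(i,1)}$. When these are multiplied, the second leg vanishes unless its indices form an arrow. So $\Theta$ is a morphism of coalgebras. Lemma \ref{lem:normalform} with $a=b=0$ gives \eqref{eq:bijection}. The rest of the proofs is unchanged, except that no translation is needed when cutting a walk.
\end{proof}

All the categories of Theorem \ref{thm:classification} have now been treated, for all $G$ and all $N$.

\section{Partition wreath products as partition quantum groups}\label{sec:converse}

Recall from \cite{Fr} that a partition quantum group \emph{of dimension $M$} is given by a set of colours with an involution $x\mapsto\overline{x}$, and by a category $\mathcal{D}$ of coloured partitions. Its Hopf algebra is generated by unitary $M\times M$ matrices $u^x$, with $u^{\overline{x}}=\overline{u^x}$, subject to the $p$-relations for $p\in\mathcal{D}$. We will find an obstruction in its abelianization, that is, the compact group of characters of this $*$-algebra.

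\begin{lem}\label{lem:partitiongroups}
Let $H$ be the abelianization of a partition quantum group of dimension $M$. Then $H=ZH_0$, where $Z$ is a closed central subgroup and $H_0$ is a closed subgroup isomorphic to a direct product of groups of the form
\[
A\wr S_M\ \ (A\text{ compact abelian}),\qquad U_M,\qquad U_{M-1},\qquad O_M,\qquad O_{M-1}.
\]
\end{lem}

\begin{proof}
The group $H$ consists of the families $(g_x)$ in $U_M$ which fix $T_p$ for every one-row partition $p\in\mathcal{D}$. The relation $g_{\overline{x}}=\overline{g_x}$ is among these conditions. Put $\xi_r=\sum_ie_i^{\otimes r}$. Up to the order of the legs, $T_p$ is the tensor product of the vectors $\xi_{|b|}$ over the blocks $b$ of $p$. So for $g\in H$ and a block $b$ with colours $x_1,\dots,x_r$, there is a scalar $\lambda_b$ such that
\begin{equation}\label{eq:block}
(g_{x_1}\otimes\cdots\otimes g_{x_r})\xi_r=\lambda_b\xi_r.
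\end{equation}
Let $H_0\subset H$ be the group of all the families satisfying \eqref{eq:block} with $\lambda_b=1$ for every such block. Consider the equivalence relation on colours generated by occurring in a common block. Then $H_0=\prod_cH_c$, where $c$ runs through the classes. It is enough to identify $H_c$ and to show that each $g\in H$ agrees on $c$ with an element of $H_c$ up to scalars. We can then take for $Z$ the group of families of scalars in $H$.

For $r=2$, equation \eqref{eq:block} reads $g_{x_2}=\lambda_b\overline{g_{x_1}}$. For $r\geqslant 3$, pairing the first leg with $g_{x_1}e_i$ shows that $\sum_j\langle e_j,g_{x_1}e_i\rangle e_j^{\otimes(r-1)}$ is an elementary tensor. This sum then has a single non-zero term, so the $g_{x_t}$ are monomial matrices with a common permutation.

Suppose that a block of size at least $3$ occurs in $c$. Then $g_x=\sigma\,\mathrm{diag}(d_x(1),\dots,d_x(M))$ for all $x\in c$, with a common permutation $\sigma$. Equation \eqref{eq:block} becomes $d_{x_1}(i)\cdots d_{x_r}(i)=\lambda_b$ for all $i$. Hence $H_c=A\wr S_M$, where $A$ is the group of families $(d_x)_{x\in c}$ of unimodular scalars whose product along each block is $1$. Moreover, $(d_x(1)^{-1}g_x)_{x\in c}$ belongs to $H_c$.

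Otherwise, consider the connected graph on $c$ whose edges are the blocks of size $2$, and fix $x_0\in c$. An element of $H_c$ is determined by its component $h$ at $x_0$. The only constraints are $h=\overline{h}$ if the graph is not bipartite, and $h\xi_1=\xi_1$ if a singleton occurs in $c$. This gives the four remaining groups. For $g\in H$, each $g_x$ is a multiple of $g_{x_0}$ or of $\overline{g_{x_0}}$, according to the parity of a path from $x_0$ to $x$. The constraints hold for $g_{x_0}$ up to scalars, and we only have to rescale it. If a singleton occurs, we rescale so that $g_{x_0}\xi_1=\xi_1$, and a relation $\overline{g_{x_0}}=\mu g_{x_0}$ then forces $\mu=1$. If no singleton occurs and $\overline{g_{x_0}}=\mu g_{x_0}$, we multiply by a square root of $\mu$.
\end{proof}

\begin{thm}\label{thm:converse}
Let $G$ be a finite group, let $\CC$ be a category of partitions and let $N\geqslant 2$. Then $G\wr\G_N(\CC)$ is isomorphic to a partition quantum group if and only if $G$ is abelian.
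\end{thm}

\begin{proof}
Sufficiency is \cite[Thm 4.11]{FS}. Let $G$ be non-abelian, and suppose that $G\wr\G_N(\CC)$ is a partition quantum group of dimension $M$. By the sudoku presentation, its abelianization $H$ is $G\wr\G_N(\langle\CC,\crs\rangle)$. By Theorems \ref{thm:classification}, \ref{thm:orthogonal} and \ref{thm:bicrossed}, $H$ is one of
\[
G\wr S_N,\qquad(G\wr S_N)\times\Z_2,\qquad(G\times\Z_2)\wr S_N,\qquad\prod_{\rho\in I}K_\rho.
\]

\emph{The finite cases.} Here $H$ has a quotient $W=F\wr S_N$ with $F$ non-abelian. Finite unitary and orthogonal factors are abelian. So by Lemma \ref{lem:partitiongroups}, $W$ is generated by its centre and by pairwise commuting normal subgroups $W_c$, each of which is a quotient of some $A\wr S_M$.

Let $Q$ be a normal subgroup of $W$ not contained in $F^N$. It contains an element which moves some index $i$. The commutators of this element with the $i$-th copy of $F$ lie in $Q\cap F^N$ and have arbitrary $i$-th coordinate. By normality, $Q\cap F^N$ projects onto every coordinate. In particular $Q$ is not abelian, and taking commutators again shows that $Q\supset[F,F]^N$. An element centralising $Q$ must then lie in $F^N$, and hence in $Z(F)^N$.

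It follows that the centre of $W$ is contained in $F^N$, so that some $W_c$ is not. The other subgroups $W_{c'}$ centralise $W_c$. They are therefore abelian, and hence central. The centre of $W$ and the image of $A^M$ in $W_c$ thus generate an abelian normal subgroup $Q_0$ such that $W/Q_0$ is a quotient of $S_M$. Being abelian and normal, $Q_0$ lies in $F^N$. It then lies in $F_0^N$, where $F_0$ is its projection on a coordinate, which is an abelian normal subgroup of $F$. With $R=F/F_0\neq 1$, we conclude that $R\wr S_N$ is a quotient of $S_M$, hence a symmetric group, with a normal subgroup $R^N$ of index $N!$. But a proper non-trivial normal subgroup of a symmetric group is either alternating, of index $2$, or the Klein group, of index $6$. A non-trivial alternating group is not a direct square, and $4$ is not a cube. This is a contradiction.

\emph{The infinite cases.} Here $H$ is a Lie group. Let $H_1$ be the derived subgroup of its identity component. By Lemma \ref{lem:partitiongroups}, $H_1$ is a finite direct product of groups $SO_m$ with $m\geqslant 3$ and $SU_m$ with $m\geqslant 2$, where $m\in\{M-1,M\}$. On the other hand, each non-trivial $\rho\in I$ contributes to $H_1$ a direct factor which is special orthogonal, special unitary or symplectic, of matrix size $n_\rho$, unless $K_\rho=O_2$. All these groups, including $SO_4$, are perfect and directly indecomposable. The matrix size of each is the least dimension of a faithful complex representation.

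A decomposition of a perfect group into finitely many indecomposable direct factors is unique. Indeed, two decompositions $(P_i)$ and $(Q_j)$ satisfy $P_i=\prod_j[P_i,Q_j]$ with $[P_i,Q_j]\subset P_i\cap Q_j$. Therefore, for each non-trivial $\rho$, either $n_\rho\in\{M-1,M\}$ or $K_\rho=O_2$.

The non-trivial irreducible representations of $G$ do not all have the same dimension $d$. Otherwise $d\geqslant 2$ would divide both $|G|$ and $|G|-1$. Choose non-trivial $\rho$ and $\rho'$ with $\dim\rho<\dim\rho'$. Then $n_{\rho'}\geqslant 4$, so that $n_{\rho'}\in\{M-1,M\}$ and $M\geqslant 4$. Since $n_{\rho'}-n_\rho\geqslant N\geqslant 2$, we must have $K_\rho=O_2$. The adjoint representation of $H$ then has a non-trivial subrepresentation of dimension one. However, by Lemma \ref{lem:partitiongroups}, it is a sum of trivial representations, of standard representations of $S_M$ of dimension $M-1\geqslant 3$, and of semisimple ideals $\mathfrak{so}_m$ or $\mathfrak{su}_m$ with $m\geqslant 3$. None of these has such a subrepresentation, which is again a contradiction.
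\end{proof}

\begin{rem}
The assumption $N\geqslant 2$ cannot be dropped, since $S_3\wr\G_1(P)=S_3=\G_3(P)$.
\end{rem}

\section{Generalisation to group actions}\label{sec:generalisation}

Let $\alpha$ be an action of $G$ on a non-empty finite set $Y$. In \cite[Sec 5.1]{FS}, a quantum group $G\wr_\alpha\G_N(\CC)$ is defined by averaging $Y$-coloured partitions. Equivalently, its intertwiners are given by \eqref{eq:morphisms} with $\ell^2(Y)$ in place of $\ell^2(G)$. We conclude by showing that the previous sections also determine these quantum groups.

\begin{thm}
Let $G_0$ be the kernel of $\alpha$. If $\pi_1\in\CC$, then $G\wr_\alpha\G_N(\CC)\simeq(G/G_0)\wr\G_N(\CC)$. Otherwise, $G\wr_\alpha\G_N(\CC)$ is described by Theorem \ref{thm:orthogonal} and Lemma \ref{lem:even}, keeping only the factors indexed by the representations $\rho$ which occur in $\ell^2(Y)$.
\end{thm}

\begin{proof}
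Embed $\ell^2(Y)$ equivariantly into a multiple of $\ell^2(G)$. By \eqref{eq:morphisms}, $\C^N\otimes\ell^2(Y)$ then carries a subrepresentation $u^Y$ of a multiple of $u$. It is a sum of copies of the $u^\rho$ for $\rho\subset\ell^2(Y)$. Compressing \eqref{eq:morphisms}, we see that the intertwiners between tensor powers of $u^Y$ are exactly those which define $G\wr_\alpha\G_N(\CC)$. Hence $\OO(G\wr_\alpha\G_N(\CC))$ is the subalgebra of $\OO(G\wr\G_N(\CC))$ generated by the coefficients of these $u^\rho$. They include the trivial representation of $G$ and are closed under conjugation, so the second statement follows from the proofs of Theorem \ref{thm:orthogonal} and Lemma \ref{lem:even}.

For the first statement, we may replace $G$ by $G/G_0$ and assume that $\alpha$ is faithful. Let $r\geqslant|Y|$ be odd. A tuple in $Y^r$ listing all the points of $Y$ has trivial stabiliser, so there is an equivariant isometry $S:\ell^2(G)\to\ell^2(Y)^{\otimes r}$. The one-block partition $b\in P(1,r)$ has an even number of points, and so belongs to $\CC$. Thus $T_b\otimes S$ embeds $u$ into $(u^Y)^{\otimes r}$, and the subalgebra is the whole algebra.
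\end{proof}

\begin{rem}
For $S_3$ acting on three points and $\CC=NC_2$, we obtain $O_N^+\mathbin{\hat\ast}O_{2N}^+$. On the other hand, $S_3\wr O_N^+\simeq O_N^+\mathbin{\hat\ast}O_N^+\mathbin{\hat\ast}O_{2N}^+$. The reduction of transitive actions to $G/G_0$ stated in \cite[Sec 5.1]{FS} therefore fails in general for categories without the four-block.
\end{rem}

\end{document}
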